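\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\def\hook{\upharpoonright}
\def\Me{\mathcal M}
\def\Null{\mathcal N}
\def\Kb{\mathcal K}
\def\I{\mathcal I}
\def\ZFC{\mathsf{ZFC}}
\def\CH{\mathsf{CH}}
\def\GCH{\mathsf{GCH}}
\def\Tr{\mathsf{TH}}
\def\baire{\omega^\omega}
\def\mfc{\mathfrak c}
\def\mfb{\mathfrak b}
\def\mfd{\mathfrak d}
\def\bR{\mathbf R}
\def\bD{\mathbf D}
\def\cf{{\rm cf}}
\def\cof{{\rm cof}}
\def\non{{\rm non}}
\def\add{{\rm add}}
\def\cov{{\rm cov}}

\begin{document}

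\title[Dominating Numbers and the Continuum Function]{Higher Dimensional Dominating Numbers and the Continuum Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Brendle and Switzer that the higher dimensional dominating number for $\leq^*$ is $\mfd^\mfc_\mfb$. The analogous equality holds for $\in^*$ and, relative to a supercompact, can fail for $\neq^*$. We then relate the numbers $\mfd^\lambda_\kappa$ to cardinal arithmetic. For every regular $\kappa$ and every $\lambda\geq\kappa^{++}$, we show in $\ZFC$ that $2^\lambda$ is the least $\vartheta\geq 2^{<\kappa}\cdot\mfd^\lambda_\kappa$ with $\cof([\vartheta]^{\leq\lambda})=\vartheta$. The same formula holds at $\lambda=\kappa^+$ if the transversal hypothesis fails. In particular, under Chang's conjecture the Jech--Prikry cardinal $\mfd^{\aleph_1}_{\aleph_0}$ equals $2^{\aleph_1}$ whenever it is below $\aleph_\omega$. Finally we characterize four of the higher dimensional bounding numbers by Rothberger families and compute the one value left open in the Laver model.
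\end{abstract}

\maketitle

\section{Introduction}

Switzer \cite{Sw} lifted the relations behind the Cicho\'n diagram from reals to functions $f:\baire\to\baire$, and Brendle and Switzer \cite{BS} studied the resulting cardinals in the absence of $\CH$. In each model they examined, the new dominating numbers agreed with the cofinality of a power of a regular cardinal. Whether this is a theorem is the main problem left in \cite{BS}. Behind it stands an older problem, which goes back to Jech and Prikry \cite{JP}: when is the cofinality of such a power as large as it can be? This paper deals with both. We first fix notation.

Write $\Null$, $\Me$ and $\Kb$ for the null, meager and $\sigma$-compact ideals on $\baire$. Write $\leq^*$, $\neq^*$ and $\in^*$ for eventual domination, eventual difference and eventual capture by a slalom $s$ with $|s(n)|\leq n$. Their bounding numbers are $\mfb$, $\non(\Me)$ and $\add(\Null)$ respectively, see \cite{BJ}. Unless stated otherwise, $\I$ is any of the three ideals and $R$ is any of the three relations.

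\begin{definition}
For functions $f,g$ on $\baire$, let $f\,R_\I\,g$ mean that the set of $x$ at which $f(x)\,R\,g(x)$ fails lies in $\I$. The bounding and dominating numbers of this relation are $\mfb(R_\I)$ and $\mfd(R_\I)$.

For regular $\kappa$ and $\lambda\geq\kappa$, let $\mfd^\lambda_\kappa$ be the cofinality of ${}^\lambda\kappa$ ordered pointwise.
\end{definition}

Allowing fewer than $\kappa$ exceptional coordinates does not change $\mfd^\lambda_\kappa$ \cite[Proposition 12]{Br}. Brendle and Switzer conjectured that $\mfd(\leq^*_\I)=\mfd^\mfc_\mfb$, and proved this when $\mfb=\mfd$ and when $\mfc<\mfb^{+\omega}$. Their Question 5 asks the same for all three relations. Our first result answers it.

\begin{maintheorem}\label{main1}
$\ZFC$ proves that $\mfd(\leq^*_\I)=\mfd^\mfc_\mfb$ and $\mfd(\in^*_\I)=\mfd^\mfc_{\add(\Null)}$. Relative to a supercompact cardinal, it is consistent that $\mfd(\neq^*_\I)<\mfd^\mfc_\kappa$ for every regular $\kappa\leq\mfc$.
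\end{maintheorem}

This moves the problem to the numbers $\mfd^\lambda_\kappa$. It is classical that $\mfd^\lambda_\kappa=2^\lambda$ if $\lambda^\kappa=\lambda$, see \cite{Ha}. Jech and Prikry asked whether $\mfd^{\aleph_1}_{\aleph_0}<2^{\aleph_1}$ is consistent, and showed that it is impossible if $\mfc\leq\aleph_2$, or if $\mfc<2^{\aleph_1}$ and $\mfc<\aleph_{\omega_1}$. In these results the hypothesis either keeps $2^\kappa$ small or separates it from $2^\lambda$. The next theorem, the central one of the paper, makes no assumption on $2^\kappa$. Let $\Tr(\kappa)$, the \emph{transversal hypothesis}, assert that there are $\kappa^{++}$ pairwise eventually different functions from $\kappa^+$ to $\kappa$.

\begin{maintheorem}\label{main2}
Let $\kappa$ be regular. Assume either that $\lambda\geq\kappa^{++}$, or that $\lambda=\kappa^+$ and $\Tr(\kappa)$ fails. Then
\[
2^\lambda=\min\{\vartheta \mid \vartheta\geq 2^{<\kappa}\cdot\mfd^\lambda_\kappa \text{ and } \cof([\vartheta]^{\leq\lambda},\subseteq)=\vartheta\}.
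\]
If moreover $2^{<\kappa}\leq\lambda^+$, then $\mfd^\lambda_\kappa=2^\lambda$, provided that $\mfd^\lambda_\kappa<\lambda^{+\omega}$ or there is no inner model with a measurable cardinal.
\end{maintheorem}

The factor $2^{<\kappa}$ cannot be dropped. After adding $\lambda^{++}$ Cohen reals to a model of $\GCH$, we have $\mfd^\lambda_\kappa=\lambda^+<2^\lambda$ for every regular uncountable $\kappa\leq\lambda$. There is also no such formula for $\lambda=\kappa$, see \cite{CS}. For the cardinals of \cite{BS} the two theorems give the following.

\begin{maintheorem}\label{main3}
Assume that $2^\mfc<\mfc^{+\omega}$ or that there is no inner model with a measurable cardinal.
\begin{enumerate}
\item If $R\in\{\leq^*,\in^*\}$ and $\mfb(R)^{++}\leq\mfc=2^{<\mfb(R)}$, then $\mfd(R_\I)=2^\mfc$.
\item If $\mfc\geq\aleph_3$, then $\mfd(R_\I)=2^\mfc$ for each of the three relations $R$ with $\mfb(R)=\aleph_1$.
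\end{enumerate}
\end{maintheorem}

The lemma behind Main Theorem \ref{main1} also applies to the bounding numbers. Following \cite{BS}, a \emph{$(\mu,\kappa)$-Rothberger family} for $\I$ is a family of $\mu$ sets in $\I$, any $\kappa$ of which cover $\baire$. Such families go back to Cicho\'n \cite{Ci}.

\begin{maintheorem}\label{main4}
\begin{enumerate}
\item Let $R\in\{\leq^*,\in^*\}$, $\I\in\{\Me,\Kb\}$ and $\mfb(R)\leq\mu\leq\mfc$. Then $\mfb(R_\I)>\mu$ if and only if there is a $(\mu,\mfb(R))$-Rothberger family for $\I$.
\item In the Laver model there is an $(\aleph_2,\aleph_1)$-Rothberger family for $\Me$, and $\mfb(\in^*_\Me)=\aleph_3$.
\end{enumerate}
\end{maintheorem}

This answers Questions 2 and 3 of \cite{BS}, and Question 4 for four of the nine bounding numbers.

Section 2 treats powers of arbitrary relations and proves the $\ZFC$ half of Main Theorem \ref{main1}. Section 3 is about $\neq^*$ and proves the other half. Main Theorems \ref{main2} and \ref{main3} are proved in Section 4, and Main Theorem \ref{main4} in Section 5. Section 6 lists what our methods leave undecided.

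\section{$\ZFC$ Results for Powers of Relations}

A \emph{relation} is a triple $\bR=(X,Y,R)$ with $R\subseteq X\times Y$, such that each point of $X$ has an $R$-bound in $Y$ but $X$ itself has none. Its power $\bR^\lambda$ is $({}^\lambda X,{}^\lambda Y)$ with $R$ applied at every coordinate. We write $\bR\preceq\bR'$ if there are maps $\varphi:X\to X'$ and $\psi:Y'\to Y$ such that $\varphi(x)\,R'\,y$ implies $x\,R\,\psi(y)$. In that case $\mfd(\bR)\leq\mfd(\bR')$ and $\bR^\lambda\preceq(\bR')^\lambda$. For infinite $\mu\leq\lambda$, the relations $(\bR^\mu)^\lambda$ and $\bR^\lambda$ are isomorphic.

Let $\bD_\kappa=(\kappa,\kappa,\leq)$, so that $\mfd^\lambda_\kappa=\mfd(\bD_\kappa^\lambda)$. Note that $\bD_\kappa\preceq\bR$ holds exactly when there is a sequence $\langle u_\alpha\mid\alpha<\kappa\rangle$ in $X$ such that every $y\in Y$ bounds $u_\alpha$ for only boundedly many $\alpha$. These are the \emph{eventually unbounded} sequences of \cite{BS}. By \cite[Theorem 5.1]{BS}, for all three relations and all three ideals,
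\begin{equation}\label{noideal}
\mfd(R_\I)=\mfd(R^\mfc).
\end{equation}

The following lemma is a variation on Ulam's matrix, as is the successor step in \cite[Theorem 13]{Br}. The point is that the induction also passes through every limit.

\begin{lemma}\label{spread}
Let $\kappa$ be regular and $\lambda\geq\kappa$. There is a sequence $\langle h_\xi\mid\xi<\lambda\rangle$ in ${}^\lambda\kappa$ such that, for each $g\in{}^\lambda\kappa$, fewer than $\kappa$ indices $\xi$ satisfy $h_\xi\leq g$.
\end{lemma}

\begin{proof}
We obtain such a sequence of length $\delta$ by induction on $\delta\leq\lambda$. The zero and successor cases are trivial. Let $\delta$ be a limit of cofinality $\tau$, let $\langle\delta_j\mid j<\tau\rangle$ be increasing and cofinal in $\delta$, and let $\langle h^j_\xi\mid\xi<\delta_j\rangle$ be given by induction. Replace the domain $\lambda$ by the set $(\tau\times\lambda)\cup\{*\}$, which has the same size. Put $h_\xi(j,i)=h^j_\xi(i)$ if $\xi<\delta_j$, and $h_\xi(j,i)=0$ otherwise. If $\tau=\kappa$, let $h_\xi(*)$ be the least $j$ with $\xi<\delta_j$. If not, let $h_\xi(*)=0$.

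Let $Z\subseteq\delta$ have size $\kappa$. If $|Z\cap\delta_j|=\kappa$ for some $j$, then $\{h_\xi\mid\xi\in Z\}$ is already unbounded on $\{j\}\times\lambda$. Otherwise, as $\kappa$ is regular, $\tau=\kappa$ and $Z$ is cofinal in $\delta$. Then $\{h_\xi(*)\mid\xi\in Z\}$ is unbounded in $\kappa$.
\end{proof}

\begin{theorem}\label{powers}
Let $\kappa\leq\lambda$ with $\kappa$ regular, and let $\bR=(X,Y,R)$ satisfy $|X|\leq\lambda$ and $\kappa\leq\mfb(\bR)$. Then $\bR^\lambda\preceq\bD_\kappa^\lambda$. If $\bR$ also has an eventually unbounded sequence of length $\kappa$, then $\bD_\kappa^\lambda\preceq\bR^\lambda$, and so $\mfd(\bR^\lambda)=\mfd^\lambda_\kappa$.
\end{theorem}

\begin{proof}
Assume $X\subseteq\lambda$. With the functions of Lemma \ref{spread}, let $\varphi(\xi)=h_\xi$ and let $\psi(g)$ be an $R$-bound for $\{\xi\in X\mid h_\xi\leq g\}$. This shows $\bR\preceq\bD_\kappa^\lambda$, and we raise both sides to the power $\lambda$. For the last assertion, do the same to $\bD_\kappa\preceq\bR$.
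\end{proof}

\begin{corollary}\label{basic}
Let $\kappa\leq\lambda$ with $\kappa$ regular.
\begin{enumerate}
\item If $\mu$ is regular and $\kappa\leq\mu\leq\lambda$, then $\mfd^\lambda_\mu\leq\mfd^\lambda_\kappa$.
\item There is a family of at most $\mfd^\lambda_\kappa$ maps $S:\lambda\to[\lambda]^{<\kappa}$ such that for each $f:\lambda\to\lambda$, some $S$ in the family has $f(i)\in S(i)$ for all $i$.
\item If $P$ is a directed set with $|P|\leq\lambda$ and $\mfb(P)=\kappa$, then $P^\lambda$ is Tukey equivalent to ${}^\lambda\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{powers} to $\bD_\mu$, to $(\lambda,[\lambda]^{<\kappa},\in)$ and to $P$. In the last case, an increasing unbounded sequence of length $\kappa$ exists and is eventually unbounded.
\end{proof}

\begin{corollary}\label{conjecture}
$\mfd(\leq^*_\I)=\mfd^\mfc_\mfb$ and $\mfd(\in^*_\I)=\mfd^\mfc_{\add(\Null)}$.
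\end{corollary}

\begin{proof}
By \eqref{noideal} and Theorem \ref{powers}, we only need an eventually unbounded sequence of length $\mfb(R)$. For $\leq^*$, take an increasing unbounded sequence. For $\in^*$, an increasing sequence of null sets with non-null union gives $\bD_{\add(\Null)}\preceq(\Null,\Null,\subseteq)$. The latter relation is $\preceq$-below $\in^*$ by Bartoszy\'nski's theorem \cite[Section 2.3]{BJ}.
\end{proof}

Thus these two cardinals are determined by the Cicho\'n diagram together with the numbers $\mfd^\lambda_\kappa$. This also answers \cite[Question 6]{BS} positively.

\section{The Eventually Different Relation}

An eventually $\neq^*$-unbounded sequence need not exist, as \cite{BS} observes for the random model. Even so, $\mfd(\neq^*_\I)$ is usually confined between two neighbouring numbers $\mfd^\mfc_\kappa$. For the use of a square bracket coloring in the next proof, compare \cite{IR}.

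\begin{proposition}\label{sandwich}
If $\kappa=\non(\Me)$ is regular and $\kappa<\mfc$, then $\mfd^\mfc_{\kappa^+}\leq\mfd(\neq^*_\I)\leq\mfd^\mfc_\kappa$. If $\non(\Me)=\aleph_1$, then $\mfd(\neq^*_\I)=\mfd^\mfc_{\aleph_1}$.
\end{proposition}

\begin{proof}
The upper bound is Theorem \ref{powers}. By \cite{Gu}, if $\non(\Me)=\aleph_1$ then there is a set of $\aleph_1$ reals such that each real is eventually different from only countably many of them. So the same theorem gives the last assertion.

For the lower bound it suffices to show $\bD_{\kappa^+}\preceq(\neq^*)^{\kappa^+}$. By Todor\v{c}evi\'c \cite{To}, there is $c:[\kappa^+]^2\to\kappa$ taking all values on the pairs from any unbounded set. Let $\{u_\xi\mid\xi<\kappa\}$ be $\neq^*$-unbounded. For $\gamma<\kappa^+$, choose $\varphi(\gamma):\kappa^+\to\baire$ with $\varphi(\gamma)(\beta)=u_{c(\beta,\gamma)}$ for $\beta<\gamma$. Given $y:\kappa^+\to\baire$, pick for each $\beta$ some $\xi(\beta)$ such that $u_{\xi(\beta)}\neq^*y(\beta)$ fails. Suppose $y$ bounds $\varphi(\gamma)$ for all $\gamma$ in an unbounded set $B$. After shrinking $B$, the function $\xi$ is constant on it. Then $c$ omits that constant on $[B]^2$, a contradiction.
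\end{proof}

We now finish the proof of Main Theorem \ref{main1}. Let $\Me_\lambda$ be the $\lambda$-meager ideal on ${}^\lambda2$.

\begin{theorem}
Relative to a supercompact cardinal, it is consistent that $\mfd(\neq^*_\I)<\mfd^\mfc_\kappa$ for all regular $\kappa\leq\mfc$.
\end{theorem}

\begin{proof}
By Shelah \cite{Sh20}, we may start with a strongly inaccessible $\lambda$ such that $\mu=\cov(\Me_\lambda)<\mfd^\lambda_\lambda$. For such $\lambda$ there is a family of $\mu$ functions in ${}^\lambda\lambda$ such that every function is eventually different from one of them, see \cite{BBFM}. Close it under bounded changes and reindex. This gives $F\subseteq{}^{\lambda\times\omega}\lambda$ of size $\mu$ such that every function differs everywhere from some member of $F$.

Fix a bijection $\pi:{}^\omega\lambda\to\lambda$, and for $f\in F$ let $f'(\alpha)=\pi(\langle f(\alpha,n)\mid n<\omega\rangle)$. Given countable sets $S(\alpha)=\{\pi(s_{\alpha,n})\mid n<\omega\}$ for $\alpha<\lambda$, choose $f\in F$ with $f(\alpha,n)\neq s_{\alpha,n}(n)$ for all $\alpha$ and $n$. Then $f'(\alpha)\notin S(\alpha)$ for all $\alpha$.

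Now add $\lambda$ random reals, so that $\mfc=\lambda$. The $\xi$-th random real yields some $e_\xi\in\baire$ which is eventually different from every real having a name with countable support avoiding $\xi$. Given a name for $w:\lambda\to\baire$, let $S(\alpha)$ be a countable support for $w(\alpha)$, chosen in the ground model. With $f$ as above, $w(\alpha)\neq^*e_{f'(\alpha)}$ for all $\alpha$. Hence $\mfd(\neq^*_\I)\leq\mu$ by \eqref{noideal}. The forcing is ccc, so $\mfd^\lambda_\lambda$ is unchanged, and Corollary \ref{basic}(1) completes the proof.
\end{proof}

\section{Dominating Numbers and the Continuum Function}

The main step bounds the number of branches of a tree of size $\kappa$. Suppose there are more branches than members of a dominating family. We choose a sequence of branches, each of which escapes every prediction made from its predecessors. Domination then lets us improve any correct prediction at all coordinates at once. The improvements never stop, and they produce a large family of eventually different functions.

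The resulting difference between $\kappa^+$ and $\kappa^{++}$ coordinates resembles the one between Koszmider's strong chains \cite{Ko} and Shelah's theorem \cite{Sh10} excluding them one cardinal higher. Neither result is used here.

For a tree $T\subseteq{}^{<\kappa}2$, let $[T]$ be the set of $y\in{}^\kappa2$ all of whose proper initial segments are in $T$. Recall that $\cf(\mfd^\lambda_\kappa)>\lambda$. Indeed, if $D\subseteq{}^{\lambda\times\lambda}\kappa$ is the union of sets $D_j$, $j<\lambda$, each of size less than $\mfd^\lambda_\kappa$, then one can escape $D_j$ on $\{j\}\times\lambda$ for all $j$ at once.

\begin{theorem}\label{trees}
Let $\kappa<\lambda$ be regular, and let $\vartheta\geq\mfd^\lambda_\kappa$ satisfy $\cof([\vartheta]^{\leq\lambda})=\vartheta$. Suppose $T\subseteq{}^{<\kappa}2$ is a tree with $|T|\leq\kappa$ and $|[T]|>\vartheta$. Then there are $\lambda^+$ pairwise eventually different functions from $\lambda$ to $\kappa$.
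\end{theorem}

\begin{proof}
For $W\subseteq T$, let $C(W)$ be the set of $y\in[T]$ having no initial segment in $W$. Fix $z(W)\in[T]$, with $z(W)\in C(W)$ whenever $C(W)\neq\emptyset$.

A \emph{predictor} is a function $\Phi$ assigning a subset of $T$ to each sequence of fewer than $\lambda$ elements of $[T]$. If $s$ is a sequence in $[T]$ of length at most $\lambda$ and $j\in{\rm dom}(s)$, say that $\Phi$ is \emph{right for $s$ at $j$} if $s(j)\in C(\Phi(s\hook j))$. This depends only on $s\hook(j+1)$. We use two operations on predictors. In both, $s$ has length $i<\lambda$.
\begin{enumerate}
\item[(a)] For $g\in{}^\lambda\kappa$, let
\[
\Phi^g(s)=\Phi(s)\cup\{z(\Phi(s))\hook g(i)\}.
\]
\item[(b)] For a sequence $\vec\Psi=\langle\Psi_\alpha\mid\alpha<\lambda\rangle$ of predictors and $h\in{}^\lambda\lambda$, let $[\vec\Psi,h](s)$ be the union of the sets $\Psi_\alpha(s)$ over those $\alpha$ such that $h(\alpha)<i$ and $\Psi_\alpha$ is right for $s$ at every $j<i$.
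\end{enumerate}
Fix pointwise dominating families $D\subseteq{}^\lambda\kappa$ and $H\subseteq{}^\lambda\lambda$ of size at most $\vartheta$. The second exists by Corollary \ref{basic}(1).

\begin{claim}\label{closure}
There is a nonempty set $\mathcal P$ of at most $\vartheta$ predictors such that:
\begin{enumerate}
\item if $\Phi\in\mathcal P$ and $g\in D$, then $\Phi^g\in\mathcal P$;
\item every subset of $\mathcal P$ of size at most $\lambda$ is contained in the range of some $\vec\Psi$ such that $[\vec\Psi,h]\in\mathcal P$ for all $h\in H$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Build an increasing continuous chain $\langle\mathcal P_\eta\mid\eta<\lambda^+\rangle$ of sets of size at most $\vartheta$, starting with a single predictor. Given $\mathcal P_\eta$, choose at most $\vartheta$ sequences $\vec\Psi$ whose ranges are cofinal in $[\mathcal P_\eta]^{\leq\lambda}$. Add $[\vec\Psi,h]$ for these $\vec\Psi$ and all $h\in H$, and add $\Phi^g$ for all $\Phi\in\mathcal P_\eta$ and $g\in D$. Since $\lambda^+\leq\vartheta$, the union of the chain is as required.
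\end{proof}

As $|[T]|>\vartheta$, we can recursively choose $x\in{}^\lambda[T]$ such that
\begin{equation}\label{free}
x(i)\neq z(\Phi(x\hook i))\quad\text{for all } i<\lambda \text{ and all }\Phi\in\mathcal P.
\end{equation}
Call a predictor \emph{sound} if it is right for $x$ at every $i<\lambda$.

\begin{claim}\label{successor}
If $\Phi\in\mathcal P$ is sound, then $\Phi^g$ is sound for some $g\in D$.
\end{claim}

\begin{proof}[Proof of Claim]
By \eqref{free}, for each $i$ there is $f(i)<\kappa$ such that $x(i)\hook f(i)\neq z(\Phi(x\hook i))\hook f(i)$. Any $g\in D$ with $g\geq f$ works.
\end{proof}

\begin{claim}\label{limit}
Let $\mathcal A\subseteq\mathcal P$ consist of at most $\lambda$ sound predictors. There is a sound $\Phi\in\mathcal P$ such that for each $\Psi\in\mathcal A$ we have $\Psi(x\hook i)\subseteq\Phi(x\hook i)$ for all large $i$.
\end{claim}

\begin{proof}[Proof of Claim]
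Take $\vec\Psi$ for $\mathcal A$ as in Claim \ref{closure}(2). If $\Psi_\alpha$ is not sound, let $\epsilon(\alpha)$ be the first place where it is not right for $x$. Otherwise let $\epsilon(\alpha)=0$. Choose $h\in H$ with $h\geq\epsilon$, and put $\Phi=[\vec\Psi,h]$.

If $\Psi_\alpha$ is not sound and $h(\alpha)<i$, then $\epsilon(\alpha)<i$, so $\Psi_\alpha$ does not contribute to $\Phi(x\hook i)$. Hence $\Phi(x\hook i)$ is exactly the union of the sets $\Psi_\alpha(x\hook i)$ with $\Psi_\alpha$ sound and $h(\alpha)<i$. Both assertions follow.
\end{proof}

We now choose $\Phi_\beta\in\mathcal P$ and $g_\beta\in D$ by recursion on $\beta<\lambda^+$, so that $\Phi_\beta$ and $\Phi_\beta^{g_\beta}$ are sound. Obtain $\Phi_\beta$ by applying Claim \ref{limit} to $\{\Phi_\gamma^{g_\gamma}\mid\gamma<\beta\}$, and then obtain $g_\beta$ from Claim \ref{successor}. Define $t_\beta:\lambda\to T$ by
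\[
t_\beta(i)=z(\Phi_\beta(x\hook i))\hook g_\beta(i).
\]
The set $C(\Phi_\beta(x\hook i))$ contains $x(i)$, so it also contains $z(\Phi_\beta(x\hook i))$. Therefore $t_\beta(i)\notin\Phi_\beta(x\hook i)$ for every $i$. On the other hand, if $\gamma<\beta$, then for all large $i$,
\[
t_\gamma(i)\in\Phi_\gamma^{g_\gamma}(x\hook i)\subseteq\Phi_\beta(x\hook i).
\]
So the functions $t_\beta$ are pairwise eventually different. Since $|T|\leq\kappa$, we are done.
\end{proof}

It remains to pass from trees of size $\kappa$ to all subsets of $\lambda$. This is done by capturing initial segments, in the spirit of \cite{JP}.

\begin{proof}[Proof of Main Theorem \ref{main2}]
The cardinal $2^\lambda$ belongs to the displayed set. Let $\vartheta$ be any member of it. We show that $2^\lambda\leq\vartheta$.

Let $Z$ be a set of size at most $\vartheta$. The range of any $f:\lambda\to Z$ lies in one of $\vartheta$ fixed sets of size at most $\lambda$. Applying Corollary \ref{basic}(2) inside each of these sets, we obtain the following.
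\begin{enumerate}
\item[$(*)$] If $|Z|\leq\vartheta$ and $\rho\leq\lambda$, there is a family of at most $\vartheta$ maps $S:\rho\to[Z]^{<\kappa}$ such that for every $f:\rho\to Z$, some $S$ in the family has $f(\alpha)\in S(\alpha)$ for all $\alpha<\rho$.
\end{enumerate}

Put $\lambda_0=\min\{\lambda,\kappa^{++}\}$. Then $\mfd^{\lambda_0}_\kappa\leq\vartheta$, and $(*)$ with $\rho=\lambda_0$ gives $\cof([\vartheta]^{\leq\lambda_0})=\vartheta$. Moreover, there are no $\lambda_0^+$ pairwise eventually different functions from $\lambda_0$ to $\kappa$. For $\lambda_0=\kappa^+$ this is our hypothesis. For $\lambda_0=\kappa^{++}$, any $\kappa^+$ such functions would take pairwise distinct values at a single coordinate, which is impossible. By Theorem \ref{trees}, every tree $T\subseteq{}^{<\kappa}2$ of size at most $\kappa$ has $|[T]|\leq\vartheta$.

We prove $2^\rho\leq\vartheta$ by induction on cardinals $\rho\in[\kappa,\lambda]$. At stage $\rho$, the set $Z={}^{<\rho}2$ has size at most $\vartheta$. This holds by assumption if $\rho=\kappa$, and by induction otherwise. Applying $(*)$ to the functions $\alpha\mapsto y\hook\alpha$, we see that ${}^\rho2$ is the union of at most $\vartheta$ sets of the form
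\[
B_S=\{y\in{}^\rho2\mid y\hook\alpha\in S(\alpha)\text{ for all }\alpha<\rho\},
\]
where $|S(\alpha)|<\kappa$ for all $\alpha$. It suffices to check that $|B_S|\leq\vartheta$.

If $\rho=\kappa$, the proper initial segments of members of $B_S$ form a tree of size at most $\kappa$, so the previous paragraph on trees applies. If $\rho>\kappa$ and $\cf(\rho)\leq\kappa$, then $|B_S|\leq\kappa^{\cf(\rho)}\leq2^\kappa\leq\vartheta$. If $\cf(\rho)>\kappa$, then $|B_S|<\kappa$, because $\kappa$ distinct members would have distinct restrictions to some $\alpha<\rho$. This proves the formula.

For the last assertion, put $\vartheta=\mfd^\lambda_\kappa$. Then $\cf(\vartheta)>\lambda$, so $2^{<\kappa}\leq\lambda^+\leq\vartheta$, and we only need $\cof([\vartheta]^{\leq\lambda})=\vartheta$. For $\vartheta=\lambda^{+n}$ this follows by induction on $n\geq1$. Suppose there is no inner model with a measurable cardinal. By Dodd and Jensen \cite{DJ}, the core model $K$ satisfies $\GCH$, and every uncountable set of ordinals is covered by a set in $K$ of the same size. A subset of $\vartheta$ of size $\lambda$ is bounded, so it is covered by a bounded subset of $\vartheta$ of size $\lambda$ lying in $K$. There are at most $\vartheta$ of these.
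\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
By Corollary \ref{conjecture} and Proposition \ref{sandwich}, in each case $\mfd(R_\I)=\mfd^\mfc_\kappa$ with $\kappa=\mfb(R)$. Also $\kappa^{++}\leq\mfc=2^{<\kappa}$. Apply Main Theorem \ref{main2} with $\lambda=\mfc$.
\end{proof}

We record two further applications. The first concerns the problem of Jech and Prikry in its original form.

\begin{corollary}
Assume Chang's conjecture. If $\mfd^{\aleph_1}_{\aleph_0}<\aleph_\omega$ or there is no inner model with a measurable cardinal, then $\mfd^{\aleph_1}_{\aleph_0}=2^{\aleph_1}$.
\end{corollary}

\begin{proof}
It is well known that Chang's conjecture refutes $\Tr(\aleph_0)$. Given a witnessing sequence, take an elementary submodel $N$ containing it with $|N\cap\omega_2|=\aleph_1$ and $N\cap\omega_1$ countable. The functions with index in $N$ then take pairwise distinct values at $\sup(N\cap\omega_1)$, which is absurd. Now apply Main Theorem \ref{main2}.
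\end{proof}

The second concerns \cite[Question 11]{Br}, which asks whether $\cof(\Me_\kappa)<2^{2^{<\kappa}}$ is consistent with $2^{<\kappa}>\kappa$.

\begin{corollary}
Let $\kappa$ be regular and uncountable, and suppose $\lambda=2^{<\kappa}\geq\kappa^{++}$. If $\cof(\Me_\kappa)<\lambda^{+\omega}$ or there is no inner model with a measurable cardinal, then $\cof(\Me_\kappa)=2^\lambda$.
\end{corollary}

\begin{proof}
We have $\mfd^\lambda_\kappa\leq\cof(\Me_\kappa)\leq2^\lambda$ by \cite[Corollary 2]{Br}.
\end{proof}

\section{Rothberger Families and the Bounding Numbers}

By \cite[Lemma 3.5]{BS}, a $(\mu,\mfb(R))$-Rothberger family for $\I$ implies $\mfb(R_\I)>\mu$. To reverse this implication we replace points by perfect sets, on which there is room for all the coordinates in Lemma \ref{spread}. The meager case of the next lemma is a form of Mycielski's argument \cite{My}.

\begin{lemma}\label{perfect}
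Let $\I\in\{\Me,\Kb\}$. There are nonempty perfect sets $P_y\subseteq\baire$, for $y\in\baire$, such that $\{y\mid P_y\cap A\neq\emptyset\}\in\I$ for every $A\in\I$.
\end{lemma}

\begin{proof}
For $\Kb$, let $P_y=\prod_n\{y(n),y(n)+1\}$. If $A$ is $\leq^*$-bounded by $g$ and $P_y$ meets $A$, then $y\leq^*g$.

For $\Me$, view $y$ as a function from ${}^{<\omega}2$ to $\omega$. Let $P_y$ be the set of sequences $\langle y(s\hook n)\mid n<\omega\rangle$ with $s\in{}^\omega2$. This set is perfect if $y$ is injective on infinitely many levels, which holds for comeager many $y$. For the remaining $y$, redefine $P_y=\baire$.

Let $A$ be nowhere dense, and suppose $y$ has been specified on ${}^{<n}2$. For each $t\in{}^n2$, extend $\langle y(t\hook k)\mid k<n\rangle$ to a finite sequence $v_t$ with no extension in $A$. Put $y(t')=v_t(|t'|)$ whenever $t'\supseteq t$ and $|t'|<|v_t|$. These finitely many values keep all the sequences above out of $A$. So $P_y\cap A=\emptyset$ for comeager many $y$, and the lemma follows by taking countable unions.
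\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main4}(1)]
Let $\kappa=\mfb(R)$ and assume $\mfb(R_\I)>\mu$. Fix the following.
\begin{itemize}
\item An eventually $R$-unbounded sequence $\langle u_\alpha\mid\alpha<\kappa\rangle$, as in the proof of Corollary \ref{conjecture}.
\item Functions $h_\xi\in{}^\mfc\kappa$, for $\xi<\mu$, from Lemma \ref{spread}.
\item A map $c:\baire\to\mfc$ taking every value on every nonempty perfect set, obtained by Bernstein's recursion.
\end{itemize}
Define $f_\xi(x)=u_{h_\xi(c(x))}$. By assumption there are $g$ and sets $A_\xi\in\I$ such that $f_\xi(x)\,R\,g(x)$ for all $x\notin A_\xi$. Put $X_\xi=\{y\mid P_y\cap A_\xi\neq\emptyset\}$, which is in $\I$ by Lemma \ref{perfect}.

Fix $y$. For each $i<\mfc$, choose $x_i\in P_y$ with $c(x_i)=i$, and choose $G(i)<\kappa$ above every $\alpha$ with $u_\alpha\,R\,g(x_i)$. If $y\notin X_\xi$, then no $x_i$ is in $A_\xi$, and so $h_\xi\leq G$. This happens for fewer than $\kappa$ indices $\xi$. Hence any $\kappa$ of the $X_\xi$ cover $\baire$. In particular each set is repeated fewer than $\kappa$ times, so there are $\mu$ distinct ones.
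\end{proof}

We turn to the Laver model. The next lemma is a quantitative version of the single step in Laver's proof of the Borel conjecture \cite{La}. For $r,s\in{}^\omega2$, let $\Delta(r,s)$ be the first place where they differ.

\begin{lemma}\label{laver}
Let $\ell$ be a Laver real over $W$, and let $\langle z^k\mid k<\omega\rangle\in W[\ell]$ be a sequence in ${}^\omega2$. There are a real $p\in W$ and a countable set $U\in W$ with the following property. For every $r\in({}^\omega2\cap W)\setminus U$, there is $H_r\in\baire$, arithmetic in $p$ and $r$, such that $\Delta(z^k,r)\leq H_r(k)$ for all large $k$.
\end{lemma}

\begin{proof}
Identify $({}^\omega2)^\omega$ with ${}^\omega2$ recursively, and let $\dot z$ name the sequence. There is a dense set of Laver trees $T$ admitting points $z_t$, for $t\in T$ extending the stem, such that
\[
T_{t^\frown m}\Vdash\dot z\hook j=z_t\hook j\quad\text{whenever $m$ is the $j$-th successor of $t$ in $T$.}
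\]
To see this, work through a given tree level by level. At the node $t$, use pure decision to make the tree above each $t^\frown m$ decide $\dot z\hook m$ without changing its stem. Then use compactness to thin out the successors of $t$, so that the decided strings converge fast enough. Later steps remove no successor of $t$, so the result is a Laver tree.

Take such a $T$ in the generic filter, with stem $s$. Let $p$ code $T$ and the $z_t$, and let $U$ be the set of all their components $z_t^k$. Fix $r\in W\setminus U$. From $p$ and $r$ we can compute numbers $g(t,k)$ such that, for every successor $m\geq g(t,k)$ of $t$,
\[
T_{t^\frown m}\Vdash\Delta(\dot z^k,r)=\Delta(z^k_t,r).
\]
Let $F_k$ be the finite set of $t\in T$ extending $s$ such that $|t|\leq k$ and $t(j)<g(t\hook j,k)$ for all $j\in[|s|,|t|)$. Put $H_r(k)=\max\{\Delta(z^k_t,r)\mid t\in F_k\}$, or $0$ if $F_k$ is empty.

By genericity, $\ell(k)\geq g(\ell\hook k,k)$ for all large $k$. For such $k$, let $j\in[|s|,k]$ be least with $\ell(j)\geq g(\ell\hook j,k)$, and put $t=\ell\hook j$. Then $t\in F_k$, and $T_{t^\frown\ell(j)}$ is in the generic filter. So $\Delta(z^k,r)=\Delta(z_t^k,r)\leq H_r(k)$.
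\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main4}(2)]
Let $V_\xi$, for $\xi\leq\omega_2$, be the intermediate models of the iteration, and let $\ell_\xi\in V_{\xi+1}$ be the Laver real over $V_\xi$. We use three standard facts, see \cite{La,BJ}.
\begin{itemize}
\item $\ell_\xi$ dominates the reals of $V_\xi$.
\item No reals first appear at a stage of cofinality $\omega_1$.
\item The final model has the Laver property over each $V_\xi$.
\end{itemize}

Let $Q$ be the countable set of eventually zero elements of ${}^\omega2$, taken with the discrete topology, and identify $\baire$ with $Q^\omega$. Choose $r_\xi\in{}^\omega2\cap(V_{\xi+1}\setminus V_\xi)$, and let
\[
X_\xi=\{x\in Q^\omega\mid\Delta(x(n),r_\xi)<\ell_{\xi+1}(n)\text{ for all large }n\}.
\]
Each $X_\xi$ is meager. Suppose towards a contradiction that some $x$ lies outside $X_\xi$ for all $\xi$ in a set $Z$ of order type $\omega_1$. Let $\beta=\sup Z$.

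Apply the Laver property over $V_{\beta+1}$ to the function $n\mapsto x(n)\hook\ell_\beta(n)$. We get $\langle z^k\mid k<\omega\rangle\in V_{\beta+1}$ such that, for each $n$, some $z^k$ with $2^n\leq k<2^{n+1}$ agrees with $x(n)$ below $\ell_\beta(n)$. Take $p$ and $U$ from Lemma \ref{laver} with $W=V_\beta$. Choose $\xi\in Z$ so large that $p\in V_\xi$ and $r_\xi\notin U$. The function
\[
H(n)=\max\{H_{r_\xi}(k)\mid 2^n\leq k<2^{n+1}\}
\]
lies in $V_{\xi+1}$, so $H(n)<\ell_{\xi+1}(n)<\ell_\beta(n)$ for all large $n$. For large $n$ and the corresponding $k$, it follows that
\[
\Delta(x(n),r_\xi)=\Delta(z^k,r_\xi)\leq H(n)<\ell_{\xi+1}(n).
\]
Thus $x\in X_\xi$, a contradiction.

So the $X_\xi$ form an $(\aleph_2,\aleph_1)$-Rothberger family for $\Me$. In the Laver model $\mfb(\in^*)=\aleph_1$ and $2^\mfc=\aleph_3$, so part (1) gives $\mfb(\in^*_\Me)=\aleph_3$.
\end{proof}

\section{Conclusion and Open Questions}

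The formula in Main Theorem \ref{main2} is a theorem of $\ZFC$. We have not proved the simpler equality $\mfd^\lambda_\kappa=2^\lambda$ outright: deriving it requires a covering assumption. Covering is used in Claim \ref{closure} and in $(*)$, and we do not know whether it is needed.

\begin{question}
Let $\kappa$ be regular, $\lambda\geq\kappa^{++}$ and $2^{<\kappa}\leq\lambda$. Does $\ZFC$ prove that $\mfd^\lambda_\kappa=2^\lambda$?
\end{question}

In the model of Section 3 the continuum is weakly inaccessible. For other values of $\non(\Me)$, Proposition \ref{sandwich} leaves a gap.

\begin{question}
Is $\mfd(\neq^*_\I)=\mfd^\mfc_{\non(\Me)}$ whenever $\non(\Me)$ is regular and less than $\mfc$?
\end{question}

Finally, the proof of Main Theorem \ref{main4}(1) uses Lemma \ref{perfect}, for which we have no measure theoretic substitute. It also uses an eventually unbounded sequence, which $\neq^*$ may lack.

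\begin{question}
Do Rothberger families characterize $\mfb(R_\I)$ when $\I=\Null$, or when $R$ is $\neq^*$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Br} J. Brendle, \emph{The higher Cicho\'n diagram in the degenerate case}, arXiv:1907.03111.

\bibitem{BBFM} J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. Montoya, \emph{Cicho\'n's diagram for uncountable cardinals}, Israel J. Math. 225 (2018).

\bibitem{BS} J. Brendle and C. B. Switzer, \emph{Higher dimensional cardinal characteristics for sets of functions II}, arXiv:2107.05947.

\bibitem{Ci} J. Cicho\'n, \emph{On two-cardinal properties of ideals}, Trans. Amer. Math. Soc. 314 (1989).

\bibitem{CS} J. Cummings and S. Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic 75 (1995).

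\bibitem{DJ} A. Dodd and R. Jensen, \emph{The covering lemma for $K$}, Ann. Math. Logic 22 (1982).

\bibitem{Gu} O. Guzm\'an, \emph{The onto mapping of Sierpi\'nski and nonmeager sets}, J. Symb. Log. 82 (2017).

\bibitem{Ha} D. Hathaway, \emph{A lower bound for generalized dominating numbers}, arXiv:1401.7948.

\bibitem{IR} T. Inamdar and A. Rinot, \emph{Was Ulam right? I: Basic theory and subnormal ideals}, Topology Appl. 323 (2023).

\bibitem{JP} T. Jech and K. Prikry, \emph{Cofinality of the partial ordering of functions from $\omega_1$ into $\omega$ under eventual domination}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 25--32.

\bibitem{Ko} P. Koszmider, \emph{On strong chains of uncountable functions}, Israel J. Math. 118 (2000).

\bibitem{La} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976).

\bibitem{My} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964).

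\bibitem{Sh10} S. Shelah, \emph{On long increasing chains modulo flat ideals}, Math. Log. Q. 56 (2010).

\bibitem{Sh20} S. Shelah, \emph{On ${\rm CON}(\mfd_\lambda>\cov_\lambda({\rm meagre}))$}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{Sw} C. B. Switzer, \emph{Higher dimensional cardinal characteristics for sets of functions}, arXiv:1909.07458.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987).

\end{thebibliography}

\end{document}
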